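\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}

\title{\bf The SIRS model with distinct diffusivities: boundedness, convergence and anomalous spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
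We consider the SIRS reaction-diffusion system on $\R^N$ with three arbitrary diffusivities. We show that its solutions are bounded uniformly in time, in any dimension and in heterogeneous media. In a homogeneous medium above the epidemic threshold, we prove convergence to the endemic equilibrium for all diffusivities and all rates of loss of immunity. The spreading speed is the linear one when neither of the other diffusivities exceeds four times that of the infectious. This fails in general: the speed is at least $d_R^{1/6}/\ln d_R$ when the diffusivity $d_R$ of the recovered is large.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

Our object is the system
\begin{equation}\label{PDE}
\left\{
\begin{array}{rll}
\partial_t S &= d_S\Delta S-\alpha(x)SI+\lambda(x)R,\quad &t>0,\ x\in\R^N,\\
\partial_t I &= d_I\Delta I+\alpha(x)SI-\mu(x)I, &t>0,\ x\in\R^N,\\
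\partial_t R &= d_R\Delta R+\mu(x)I-\lambda(x)R, &t>0,\ x\in\R^N,
\end{array}
\right.
\end{equation}
with $d_S,d_I,d_R>0$. The unknown $U=(S,I,R)$ collects the densities of susceptible, infectious and recovered individuals. The coefficients $\alpha,\mu,\lambda$ are the rates of transmission, recovery and loss of immunity.

When $d_S=d_I=d_R$, the total density $S+I+R$ solves the heat equation. This bounds the solution and removes one unknown. Ducasse and Laborde \cite{DL} used this reduction to prove a threshold and spreading theorem in periodic media, for large $\lambda$. Their first open question concerns distinct diffusivities, the natural setting if the disease affects mobility. They point out that even boundedness is then unknown, and they expect their theorem to remain true.

We answer the boundedness question, and we show that the expectation is partly right. With constant coefficients, the threshold and the convergence to equilibrium survive, with no condition on $\lambda$. The upper bound on the speed does not. Recovered individuals transmit nothing, but their motion can make the epidemic arbitrarily fast.

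\subsection{Related results}

\subsubsection{Bounds for systems with conservation of mass}

Global existence for quadratic systems that conserve mass goes back to Kanel \cite{Kanel}; see the survey \cite{Pierre} for the general theory. On bounded domains, Fellner, Morgan and Tang \cite{FMT} obtained bounds that are uniform in time. Their proof starts from the total mass, which is infinite in spreading problems.

On $\R^N$, the question has mostly been studied for two-component systems in which a reactant is consumed irreversibly \cite{CX,HLV}. Collet and Xin \cite{CX} proved a bound of order $\ln\ln t$, and uniform bounds were obtained much later by La, Roquejoffre and Ryzhik \cite{LRR}; see also \cite{Wang}. Ducrot \cite{Ducrot} proved uniform bounds for a two-component population model with mortality. In these works one component is bounded from the outset by the maximum principle. This is not the case in \eqref{PDE}, where mass cycles through the three compartments and is never lost.

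\subsubsection{Spreading of epidemics}

Take constant coefficients, a constant initial density $S_0$ of susceptibles, and set
\[
\gamma=\alpha S_0-\mu,\qquad c^\star=2\sqrt{d_I\gamma}\quad\text{if }\gamma>0 .
\]
For equal diffusivities and $\lambda>\mu$, it is shown in \cite{DL} that the endemic state invades with a speed between $c^\star\sqrt{1-\mu/\lambda}$ and $c^\star$. Traveling fronts for $d_S=d_R=0$ and small $\lambda$ are studied in \cite{DGIS}, where distinct diffusivities are again left open.

For prey-predator systems, spreading results are found in \cite{Ducrot,DGM}. There, the prey is bounded above by comparison with a scalar equation, and this bounds the speed of the predator. Epidemics can be accelerated by fast motion of the \emph{infectious} \cite{BRR}, and pushed fronts have been reported in another infection model \cite{KS}.

In heterogeneous media with distinct diffusivities, SIS models can already have several endemic equilibria \cite{CS} or, with standard incidence, time-periodic solutions \cite{LSZZ}. For this reason we study convergence only for constant coefficients.

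\subsection{Main results}

Throughout, $\alpha,\mu,\lambda$ are H\"older continuous and lie between two positive constants. They need not be periodic. For non-negative, bounded, uniformly continuous data $U_0=(S_0,I_0,R_0)$, system \eqref{PDE} has a non-negative classical solution, which exists as long as it stays bounded.

\begin{theorem}\label{th bound}
For all $N\ge1$ and $d_S,d_I,d_R>0$, the solution is global and
\[
\sup_{t\ge0,\ x\in\R^N}(S+I+R)\le C,
\]
where $C$ depends only on $N$, the diffusivities, the upper and lower bounds of $\alpha,\mu,\lambda$, and $\|U_0\|_{L^\infty}$.
\end{theorem}

In the next two theorems we assume that
\begin{equation}\label{hom}
\alpha,\mu,\lambda,S_0\text{ are positive constants},\quad I_0\not\equiv0\text{ has compact support},\quad R_0=0 .
\end{equation}
When $\gamma>0$, the endemic equilibrium with total density $S_0$ is
\[
U^\star=(S^\star,I^\star,R^\star)=\Big(\frac\mu\alpha,\ \frac{\lambda\gamma}{\alpha(\lambda+\mu)},\ \frac{\mu\gamma}{\alpha(\lambda+\mu)}\Big).
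\]

\begin{theorem}\label{th conv}
Assume \eqref{hom}, and let $d_S,d_I,d_R>0$ be arbitrary.
\begin{itemize}
\item If $\gamma>0$, then for every $c\in(0,c^\star)$,
\begin{equation}\label{inner}
\sup_{|x|\le ct}|U(t,x)-U^\star|\underset{t\to+\infty}{\longrightarrow}0 .
\end{equation}
Moreover, for $c$ large enough,
\begin{equation}\label{outer}
\sup_{|x|\ge ct}|U(t,x)-(S_0,0,0)|\underset{t\to+\infty}{\longrightarrow}0 .
\end{equation}
If $\max\{d_S,d_R\}\le4d_I$, then \eqref{outer} holds for every $c>c^\star$.
\item If $\gamma<0$, then $U(t,\cdot)\to(S_0,0,0)$ uniformly as $t\to+\infty$.
\end{itemize}
\end{theorem}

Some restriction on the diffusivities is necessary for the speed to be $c^\star$.

\begin{theorem}\label{th fast}
Assume \eqref{hom} and $\gamma>0$, and fix all the data except $d_R$. If $d_R$ is large enough, then \eqref{inner} holds for every
\[
0<c<\frac{d_R^{1/6}}{\ln d_R}.
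\]
\end{theorem}

Here $\lambda$ can be any fixed number, so the upper bound on the speed in \cite{DL} fails for distinct diffusivities even under the largeness assumption made there. The following heuristic explains the exponent. Recovered individuals travel a distance of order $\sqrt{d_R}$ before they lose their immunity. A point ahead of a front of speed $c$ thus receives them during a time $\sqrt{d_R}/c$, and builds up a density of susceptibles of this order. The relation $c\approx2\sqrt{d_I\alpha S}$ then makes $c^3$ of order $\sqrt{d_R}$.

\medskip
Theorem \ref{th bound} is proved in Section \ref{sec bound}. We first show that $S$ is much smaller than the maximum of the solution. It follows that, at high density and large scales, the system is close to a scalar linear equation. An iteration from the scale $\sqrt t$ down to the scale $1$ concludes. This follows the idea of linearization at infinity of Chipot and Evans \cite{CE}, and the large-scale regularity method of Avellaneda and Lin \cite{AL}.

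Theorem \ref{th conv} is proved in Section \ref{sec conv}. The key observation is that $S$ depends linearly on $I$, through a space-time Fourier multiplier whose real part has a sign for all diffusivities. Such sign conditions are classical for Volterra equations \cite{NS} and for the nonlocal Fisher-KPP equation \cite{BNPR}. We obtain convergence in the mean at the scale $\sqrt t$, and then pointwise convergence by an argument modeled on partial regularity theory \cite{Evans}.

Theorem \ref{th fast} is proved in Section \ref{sec fast}, by a Laplace transform in time.

\begin{remark}
Several questions remain open.
\begin{itemize}
\item We expect the exponent $1/6$ to be sharp, but we prove no matching upper bound. Nor do we prove that a single spreading speed exists when $\max\{d_S,d_R\}>4d_I$.
\item The critical case $\gamma=0$ is not covered by Theorem \ref{th conv}.
\item It would be interesting to extend Theorem \ref{th fast} to periodic media.
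\end{itemize}
\end{remark}

\section{Boundedness of solutions}\label{sec bound}

If $I_0\equiv0$, then $I\equiv0$ and $R$ decays exponentially, so Theorem \ref{th bound} is clear. We therefore assume $I_0\not\equiv0$, so that $I>0$ for $t>0$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Definitions}

We write $\D_j=\partial_t-d_j\Delta$ for $j\in\{S,I,R\}$. For $V=(s,i,r)$, we set
\[
\n(V)=s+i+r,\qquad \p(V)=d_Ss+d_Ii+d_Rr .
\]
If $V$ is a solution of \eqref{PDE}, or a difference of two solutions, then
\begin{equation}\label{cons}
\partial_t\n(V)=\Delta\p(V).
\end{equation}

We use two families of kernels, and all convolutions are in space. The first is $k_\ell(x)=\ell^{-N}\zeta(x/\ell)^2$, where $\zeta\in C_c^\infty(B_1)$ is a fixed even function, positive on $B_{1/2}$, with $\int\zeta^2=1$. The second is $\omega_\ell(x)=\exp(-\sqrt{1+|x|^2/\ell^2})$, which satisfies
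\[
|\nabla\omega_\ell|\le\ell^{-1}\omega_\ell,\qquad|\Delta\omega_\ell|\le N\ell^{-2}\omega_\ell,\qquad|\nabla^2\omega_\ell|\le C\ell^{-2}\omega_\ell .
\]
Hence, for bounded $f\ge0$ and $g$,
\begin{equation}\label{ode}
\D_jf\le g\quad\Longrightarrow\quad\partial_t(\omega_\ell*f)\le Nd_j\ell^{-2}\,\omega_\ell*f+\omega_\ell*g .
\end{equation}
In the same way, \eqref{cons} gives
\begin{equation}\label{mass}
\omega_\ell*\n(U)(t+h)\le e^{Ch/\ell^2}\,\omega_\ell*\n(U)(t)\qquad(h\ge0).
\end{equation}

Given a final time $\bar t\in(0,+\infty]$ and a center $(t_0,x_0)$ with $t_0\le\bar t$, we put
\[
Q_\rho=\{|t-t_0|<\rho^2,\ t<\bar t,\ |x-x_0|<\rho\},\qquad\|f\|_\rho=\Big(\fint_{Q_\rho}|f|^2\Big)^{1/2}.
\]
We always take $\rho^2\le t_0$. The symbol $\|\cdot\|$ without index denotes the usual $L^2$ norm. A \emph{cut-off for $Q_\rho$} is a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $Q_{\rho/2}$ and to $0$ on $\{t<\bar t\}\setminus Q_{3\rho/4}$, such that $|\partial_t\eta|+|\nabla\eta|^2+|\Delta\eta|\le C\rho^{-2}$.

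\subsection{Preliminary results}

The two lemmas below are used throughout the paper. The first shows that, after averaging, $\ln I$ is a supersolution for any diffusivity, up to a constant.

\begin{lemma}\label{lem log}
There is $C$, depending only on $N$, $d_I$ and $\sup\mu$, such that the following hold.
\begin{itemize}
\item[(i)] For $d\ge0$ and $\vartheta\in(0,1)$, the function $L=k_\ell*\ln I$ satisfies
\[
\partial_tL-d\Delta L\ge(1-\vartheta)d_I|\nabla L|^2+k_\ell*(\alpha S-\mu)-\frac{C(d-d_I)^2}{\vartheta\ell^2}.
\]
\item[(ii)] For $t\ge0$, $h,\rho>0$ and $x,y\in\R^N$,
\[
\ln I(t+h,y)\ge\ln\int_{B_\rho(x)}I(t,\cdot)-C\Big(h+\frac{\rho^2+|y-x|^2}{h}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=k_\ell*|\nabla\ln I|^2$. Then $\partial_tL=d_I\Delta L+d_IX+k_\ell*(\alpha S-\mu)$. The Cauchy-Schwarz inequality gives $|\nabla L|^2\le X$ and $|\Delta L|=|\nabla k_\ell*\nabla\ln I|\le C\sqrt X/\ell$. Young's inequality then yields (i).

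For (ii), use $I(t+h)\ge e^{-h\sup\mu}e^{hd_I\Delta}I(t)$ and $(4\pi d_Ih)^{-N/2}\ge e^{-Ch}$.
\end{proof}

The second lemma says that a solution of \eqref{cons} which is nearly determined by $\p(V)$ becomes flatter at a smaller scale.

\begin{lemma}\label{lem decay}
There are $\tau\in(0,1/8)$ and $\e_0,C_0>0$, depending only on $N$ and the diffusivities, with the following property. Let $\Phi\in C^1(\R^N;[0,+\infty)^3)$ satisfy $\p(\Phi)=1$. Let $V$ satisfy \eqref{cons} in $Q_\rho$, and assume
\begin{equation}\label{loc eq}
\|V-\p(V)\Phi\|_{\rho/2}\le\e_0\|V\|_\rho .
\end{equation}
Then $a=\fint_{Q_{\tau\rho}}\p(V)$ satisfies $|a|\le C_0\|V\|_\rho$ and $\|V-a\Phi\|_{\tau\rho}\le\frac14\|V\|_\rho$.
\end{lemma}

\begin{proof}
By scaling, assume $\rho=1$ and $\|V\|_1=1$. The function $\theta=\n(\Phi)$ lies between $1/\max d_j$ and $1/\min d_j$. Set $g=\n(V)-\theta\,\p(V)$, so that $\|g\|_{1/2}\le C\e_0$. Let $w$ solve $\theta\partial_tw-\Delta w=-g$ in $Q_{1/2}$, with $w=0$ on the parabolic boundary. Multiplying by $\partial_tw$ gives $\|\partial_tw\|_{1/2}\le C\e_0$.

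By \eqref{cons}, $q=\p(V)-\partial_tw$ solves $\partial_t(\theta q)=\Delta q$ in the sense of distributions, and $\|q\|_{1/2}\le C$. Since $\theta$ does not depend on $t$, one-sided mollifications of $q$ in time solve the same equation, and they are classical solutions by elliptic regularity. The local maximum principle and the Krylov-Safonov estimate \cite[Chapter VII]{Lieb} therefore give $\operatorname{osc}_{Q_\tau}q\le C\tau^\beta$, where $C$ and $\beta>0$ depend only on $N$ and the bounds of $\theta$. Thus
\[
\|V-a\Phi\|_\tau\le C\tau^\beta+C\tau^{-(N+2)/2}\e_0 .
\]
We choose $\tau$ and then $\e_0$. The bound on $a$ is immediate.
\end{proof}

\subsection{The system at high density}

Until the end of Section \ref{sec bound}, $\bar t$ is a finite time in the interval of existence and
\[
M=\sup_{[0,\bar t]\times\R^N}\n(U).
\]
Constants depend only on the quantities listed in Theorem \ref{th bound}. We have to show that $M\le C$, so we may assume that $M$ is large.

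\begin{prop}\label{prop S}
Let $\delta=\frac{2}{3(N+2)}$. Then $S\le CM^{1-\delta}$ on $[0,\bar t]\times\R^N$.
\end{prop}

\begin{proof}
Since $\D_SS\le CM$, we have $S\le C$ for $t\le1/M$. For $1/M\le t\le\bar t$, set
\[
\bar S=k_1*S,\qquad v=\ln M-k_1*\ln I\ge0 .
\]
With $v_0=1+4d_S/d_I$, define
\[
F(v)=\ln\Big(1+\frac M{v+v_0}\Big),\qquad f(v)=-F'(v)=\frac{M}{(v+v_0)(v+v_0+M)} .
\]

\paragraph{Step 1. The source of $S$ is small where $I$ is small.}
Let $\lambda_0=\frac12\inf\lambda$. Fix $\ell\ge1$ with $Nd_R\ell^{-2}\le\lambda_0$, and put $J=\omega_\ell*I$. By \eqref{ode},
\[
\D_S\bar S\le C\,\omega_\ell*R\le Ce^{-\lambda_0t}+C\int_0^te^{-\lambda_0h}J(t-h,x)\,dh .
\]
Write $v=v(t,x)$. By Lemma \ref{lem log} (ii), for every $\rho\ge1$,
\[
J(t-h,x)\le Me^{-v+C_1(h+\rho^2/h)}+CMe^{-\rho/(2\ell)} .
\]
If $4C_1/v\le h\le v/(4C_1)$, we take $\rho^2=hv/(4C_1)$. Otherwise we use $J\le CM$. In both cases,
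\[
J(t-h,x)\le CM\min\{1,(h^{-2}+h^2)v^{-2}\}.
\]
For $h\le1/M$, the inequality $\D_II\le CMI$ and \eqref{ode} also give
\[
J(t-h,x)\le CJ(t-1/M,x)\le CM^3v^{-2}.
\]
The integral in $h$ is therefore at most $CM\min\{1,v^{-1},Mv^{-2}\}\le CMf(v)$, and
\begin{equation}\label{source}
\D_S\bar S\le C_2e^{-\lambda_0t}+CMf(v).
\end{equation}

\paragraph{Step 2. A maximum principle.}
We have $d_S|f'|\le2d_Sf/v_0\le d_If/2$. Lemma \ref{lem log} (i), with $d=d_S$ and $\vartheta=1/2$, gives
\[
\D_SF(v)=-f(v)\D_Sv+d_Sf'(v)|\nabla v|^2\ge f(v)\big(\bar S\inf\alpha-C\big).
\]
Consider the bounded function
\[
w=\bar S-\sqrt M\,F(v)-C_2\int_0^te^{-\lambda_0t'}dt'\le\bar S .
\]
By \eqref{source}, $\D_Sw\le0$ wherever $w\ge C\sqrt M$. Also $w\le C$ at $t=1/M$. Hence $w\le C\sqrt M$. Since $F\le\ln(1+M)$, we obtain $\bar S\le C\sqrt M\ln M\le CM^{2/3}$.

\paragraph{Step 3. Pointwise bound.}
For $h\le\min\{1,t\}$, Duhamel's formula gives
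\[
S(t)\le e^{hd_S\Delta}S(t-h)+CMh\le Ch^{-N/2}M^{2/3}+CMh .
\]
We take $h=M^{-\delta}$. If $t<M^{-\delta}$, we use $S\le C+CMt$ instead.
\end{proof}

From now on, $\sigma=CM^{1-\delta}\ge\sqrt M$ denotes this upper bound for $S$. We next construct stationary solutions of high density. For $f$ bounded and continuous, let $Z(f)$ be the bounded solution of
\[
-d_R\Delta Z+\Big(\lambda+\frac{d_R}{d_I}\mu\Big)Z=\frac{\mu}{d_I}f .
\]
Set $\phi_R=Z(1)$, $\phi_I=(1-d_R\phi_R)/d_I$ and $\Phi=(0,\phi_I,\phi_R)$. By the maximum principle, $d_R\phi_R$ takes its values in a compact subset of $(0,1)$. So $\phi_I$ and $\phi_R$ lie between positive constants, and
\begin{equation}\label{phi}
\p(\Phi)=1,\qquad-d_I\Delta\phi_I=d_R\Delta\phi_R=\lambda\phi_R-\mu\phi_I .
\end{equation}

\begin{lemma}\label{lem stat}
For all large constants $m$, there is a non-negative stationary solution $U^m=(S^m,I^m,R^m)$ of \eqref{PDE} with $\p(U^m)\equiv m$. Moreover, for $m,m'$ large,
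\[
|U^m-m\Phi|\le C,\qquad|U^{m'}-U^m-(m'-m)\Phi|\le C\,\frac{|m'-m|}{m}.
\]
\end{lemma}

\begin{proof}
Let $C_1=2\sup\frac{\lambda\phi_R}{\alpha\phi_I}$. Given a continuous function $S$ with $0\le S\le C_1$, define
\[
R=Z(m-d_SS),\qquad I=(m-d_SS-d_RR)/d_I .
\]
Then $(S,I,R)-m\Phi$ is a bounded linear function of $S$, in the uniform norm. Let $\wt S$ be the bounded solution of $-d_S\Delta\wt S+\alpha I\wt S=\lambda R$. For $m$ large we have $I,R\ge m/C$ and $0\le\wt S\le C_1$. For two pairs $(m,S)$ and $(m',S')$,
\[
(-d_S\Delta+\alpha I)(\wt S'-\wt S)=\lambda(R'-R)-\alpha\wt S'(I'-I),
\]
so that
\[
\sup|\wt S'-\wt S|\le\frac Cm\big(|m'-m|+\sup|S'-S|\big).
\]
Thus $S\mapsto\wt S$ is a contraction, and its fixed point satisfies $|S^{m'}-S^m|\le C|m'-m|/m$. The corresponding triple solves the first and third stationary equations. It solves the second because $\p(U^m)$ is constant.
\end{proof}

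\begin{lemma}\label{lem high}
There is a constant $A\ge1/\tau$ such that $V=U-U^m$ satisfies \eqref{loc eq} whenever $\rho\ge A$ and $m\ge A\sigma$.
\end{lemma}

\begin{proof}
Write $V=(s,i,r)$ and $\E=\|V\|_{L^2(Q_\rho)}$, and let $\eta$ be a cut-off for $Q_\rho$. In the integrations below, the boundary terms at $t=\bar t$ have a favorable sign.

\paragraph{Step 1. Estimate of $s$.}
The equation for $s$ can be written in two ways:
\[
\D_Ss+\alpha I^ms=-\alpha Si+\lambda r,\qquad\D_Ss+\alpha Is=-\alpha S^mi+\lambda r .
\]
We multiply both by $\eta^2s$ and integrate. The first gives $m\|\eta s\|^2\le C\sigma\E^2$. Since $S^m\le C$, the second gives $\|\eta\nabla s\|^2\le C\E\|\eta s\|+C\rho^{-2}\E^2$. Hence
\begin{equation}\label{s small}
\|\eta s\|^2\le CA^{-1}\E^2,\qquad\|\eta\nabla s\|^2\le CA^{-1/2}\E^2 .
\end{equation}

\paragraph{Step 2. Relative entropy.}
The functions $u=s+i$ and $r$ solve
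\[
\D_Iu=\lambda r-\mu u+\mu s+(d_S-d_I)\Delta s,\qquad\D_Rr=\mu u-\lambda r-\mu s .
\]
Let $v=u/\phi_I$ and $w=r/\phi_R$. Using \eqref{phi}, we compute
\begin{multline*}
\D_I(\phi_Iv^2)+\D_R(\phi_Rw^2)+2d_I\phi_I|\nabla v|^2+2d_R\phi_R|\nabla w|^2+(\mu\phi_I+\lambda\phi_R)(v-w)^2\\
=2(d_S-d_I)v\Delta s+2\mu s(v-w).
\end{multline*}
Integrating against $\eta^2$, we find
\[
\|\eta\nabla v\|^2+\|\eta(v-w)\|^2\le C\rho^{-2}\E^2+C\|\eta\nabla s\|\big(\|\eta\nabla v\|+\E/\rho\big)+C\E\|\eta s\| .
\]
By \eqref{s small}, $\|\eta(v-w)\|^2\le CA^{-1/2}\E^2$. Finally,
\[
\p(V)=(d_S-d_I)s+d_I\phi_Iv+d_R\phi_Rw,\qquad d_I\phi_I+d_R\phi_R=1,
\]
so $|V-\p(V)\Phi|\le C(|s|+|v-w|)$. This gives \eqref{loc eq} for $A$ large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th bound}]
Let $m_\star=A\sigma$.

\paragraph{Step 1. Iteration over scales.}
Fix a center $(t_0,x_0)$ with $A^2\le t_0\le\bar t$, and set
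\[
\rho_k=\tau^k\sqrt{t_0},\qquad m_k=\max\Big\{m_\star,\fint_{Q_{\rho_k}}\p(U)\Big\},\qquad E_k=\|U-U^{m_k}\|_{\rho_k}.
\]
By \eqref{mass} with $\ell=\rho_0$, the mean of $\n(U)$ on $Q_{\rho_0}$ is at most $C$. Hence $m_0=m_\star$ and $E_0\le C\sqrt M+Cm_\star\le Cm_\star$.

Let $K$ be the first index with $\rho_K<A$. Then $\rho_K\ge1$. For $k<K$, Lemmas \ref{lem high} and \ref{lem decay} apply to $U-U^{m_k}$. They give a number $a$ with $|a|\le C_0E_k$, $m_k+a\ge0$ and $m_{k+1}=\max\{m_\star,m_k+a\}$. Therefore
\[
|m_{k+1}-m_k|\le C_0E_k,\qquad|m_{k+1}-m_k-a|\le m_\star\one_{\{m_{k+1}=m_\star\}} .
\]
Since $m_\star$ is large, Lemma \ref{lem stat} yields
\[
E_{k+1}\le\Big(\frac14+\frac C{m_\star}\Big)E_k+Cm_\star\one_{\{m_{k+1}=m_\star\}}\le\frac12E_k+Cm_\star\one_{\{m_{k+1}=m_\star\}} .
\]
In particular $E_k\le Cm_\star$ for all $k\le K$. Let $j\le K$ be the last index with $m_j=m_\star$. From $j$ on, $E_k$ decays geometrically, so $m_K\le m_\star+2C_0E_j\le Cm_\star$. Thus $\|U\|_{\rho_K}\le Cm_\star$.

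This holds for every $x_0$, so $\int_{t_0-1}^{t_0}\omega_1*\n(U)\,dt\le Cm_\star$. We now use \eqref{mass} with $\ell=1$, which also covers the times $t\le A^2$, and obtain
\begin{equation}\label{L1}
\int_{B_1(x)}\n(U)(t,\cdot)\le CM^{1-\delta}\qquad(0\le t\le\bar t,\ x\in\R^N).
\end{equation}

\paragraph{Step 2. Pointwise bound.}
Let $1/M\le h\le1$ and $t\ge h$. By \eqref{L1} and Duhamel's formula,
\[
R(t)\le Ch^{-N/2}M^{1-\delta}+CMh .
\]
The function $u=S+I$ satisfies $\D_Iu\le(d_S-d_I)\Delta S+CM$, and $\D_II\le CMI$. The operator $\Delta e^{t'd_I\Delta}$ has norm at most $C/t'$ on $L^\infty$. Hence
\begin{align*}
I(t)\le Ce^{d_I\Delta/M}u(t-1/M)&\le Ce^{hd_I\Delta}u(t-h)+CMh+C\sigma\int_{1/M}^h\frac{dt'}{t'}\\
&\le Ch^{-N/2}M^{1-\delta}+CMh+CM^{1-\delta}\ln M .
\end{align*}
For $t<h$ the same bounds follow by starting from the initial datum (and $I\le C$ if $t\le1/M$). Choosing for $h$ a small constant, we get $M\le M/2+CM^{1-\delta}\ln M$. So $M\le C$, independently of $\bar t$.
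\end{proof}

\section{Long-time behavior in a homogeneous medium}\label{sec conv}

From now on we assume \eqref{hom} and take $\bar t=+\infty$. By Theorem \ref{th bound} and parabolic estimates, $U$ is uniformly continuous and $\nabla U$ is bounded for $t\ge1$. In this section, constants may depend on all the data.

By comparison with the functions $Ce^{-\kappa(x\cdot e-ct)}$, $|e|=1$, the bound
\begin{equation}\label{exp}
I(t,x)\le Ce^{-\kappa(|x|-ct)}
\end{equation}
holds with $\kappa=1$ and $c=d_I+\alpha\sup S$. Moreover, \emph{if \eqref{exp} holds for some $\kappa,c>0$, then \eqref{outer} holds for all larger speeds.} Indeed, $I$ is bounded, so we may decrease $\kappa$ until $d_j\kappa\le c/2$ for all $j$. Since $\D_RR\le\mu I$ and $|\D_SS|\le C(I+R)$, the same comparison then gives the bound \eqref{exp} for $R$ and for $|S-S_0|$. In particular, \eqref{outer} holds for large $c$.

We assume $\gamma>0$ until Lemma \ref{lem upper}.

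\subsection{Definitions}

Here $\Phi=(0,\lambda,\mu)/(d_I\lambda+d_R\mu)$ is constant, and $U^\star+m\Phi$ is an equilibrium for every $m$. Let $I^\circ$ be its second component. We only consider $m$ such that $|I^\circ-I^\star|\le I^\star/2$. The difference $V=(s,i,r)=U-U^\star-m\Phi$ satisfies
\begin{equation}\label{lin}
\D_Ss+\D_Ii+\D_Rr=0,\qquad(\D_R+\lambda)r=\mu i,\qquad\D_Ii=\alpha sI .
\end{equation}
By the last equation, the Volterra entropy $\mathcal H=I-I^\circ-I^\circ\ln(I/I^\circ)\ge0$ satisfies
\begin{equation}\label{entropy}
\D_I\mathcal H\le\alpha si .
\end{equation}

The first two equations in \eqref{lin} are linear. To exploit them, we use the unitary Fourier transform in $(t,x)$, with dual variables $(\nu,\xi)$. For non-zero complex numbers $z_S,z_I,z_R$ with non-negative real parts, which will be the symbols of the $\D_j$, we set
\[
H=\frac{z_I}{z_S}+\frac{\mu z_R}{z_S(z_R+\lambda)} .
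\]
The reciprocal of the second term is $(z_S+\lambda z_S/z_R)/\mu$. Therefore
\begin{equation}\label{positive}
\re(z_R\overline{z_S})\ge0\quad\Longrightarrow\quad\re H\ge\re(z_I/z_S).
\end{equation}
Take in particular $z_j=z+d_j|\xi|^2$ with $\re z\ge0$. Then
\[
\re(z_j\overline{z_S})=|z|^2+(d_j+d_S)|\xi|^2\re z+d_jd_S|\xi|^4\ge\min\{1,d_j/d_S\}|z_S|^2,
\]
and $|z_j/z_S|\le C$. So, for all diffusivities,
\begin{equation}\label{coercive}
\re H\ge1/C,\qquad|H|\le C .
\end{equation}

We localize with the identity
\begin{equation}\label{commut}
\D_j(\eta f)=\eta\D_jf+f\partial_t\eta+d_jf\Delta\eta-2d_j\operatorname{div}(f\nabla\eta).
\end{equation}
Given $\eta$ and $z$, the errors made in the two linear equations are
\[
e_1=\frac{z_S\wh{\eta s}+z_I\wh{\eta i}+z_R\wh{\eta r}}{z_S},\qquad e_2=\wh{\eta r}-\frac{\mu}{z_R+\lambda}\wh{\eta i},
\]
and we have
\begin{equation}\label{error}
|\wh{\eta s}+H\wh{\eta i}|\le|e_1|+C|e_2| .
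\end{equation}

Finally, given a large parameter $T$, we say that $x$ is \emph{reached at time $t$} if
\[
\int_{B(x,2T^{3/4})}I(t,\cdot)\ge e^{-\sqrt T}.
\]

\subsection{Preliminary results}

We first show that closeness to $U^\star$ in the mean, at any large scale, passes to the scale $1$.

\begin{lemma}\label{lem reg}
There are $A,\delta_0,C>0$ such that, if $\rho\ge A$ and $\|U-U^\star\|_\rho\le\delta_0$, then $\|U-U^\star\|_1\le C\|U-U^\star\|_\rho$.
\end{lemma}

\begin{proof}
Let $V=U-U^\star-m\Phi$, $E=\|V\|_\rho$ and $\E=\|V\|_{L^2(Q_\rho)}$, and let $\eta$ be a cut-off for $Q_\rho$. Fix a large number $K$. In Steps 1 and 2, $\rho$ is large and $E$ is small depending on $K$, while $C$ does not depend on $K$.

\paragraph{Step 1. Lower bound on $\iint\eta^2si$.}
The set of times $t$ with $|t-t_0|<\rho^2$ and $\fint_{B_\rho(x_0)}I(t,\cdot)<I^\circ/2$ has measure at most $C_1E^2\rho^2$. Let $h_0=\rho+C_1E^2\rho^2\le\rho^2/5$. For $(t,y)\in Q_{3\rho/4}$, there is thus $h\in[h_0,2h_0]$ with $\int_{B_\rho(x_0)}I(t-h,\cdot)\ge1$. Lemma \ref{lem log} (ii) gives $\ln I(t,y)\ge-Ch_0$.

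Separating the cases $I\ge I^\circ/2$ and $I<I^\circ/2$, we deduce that $\mathcal H\le Ch_0i^2$ in $Q_{3\rho/4}$. By \eqref{entropy},
\begin{equation}\label{low}
\iint\eta^2si\ge-C\rho^{-2}h_0\E^2\ge-\E^2/K .
\end{equation}

\paragraph{Step 2. Upper bound on $\iint\eta^2si$.}
Take $z=\mathrm i\nu$ and $\Omega=\{|\nu|+|\xi|^2\le K^2\rho^{-2}\}$. By \eqref{lin} and \eqref{commut},
\[
\|e_1\|_{L^2(\Omega^c)}\le C\E/K,\qquad\|e_2\|\le C\E/\rho\le\E/K .
\]
On $\Omega$ we use the third equation, in the form $\alpha I^\circ\eta s=\eta\D_Ii-\alpha\eta si$. By \eqref{commut} and the bound $|\wh{\eta si}|\le C\E^2$,
\[
\|\wh{\eta s}\|_{L^2(\Omega)}\le CK^2\rho^{-2}\E+C|\Omega|^{1/2}\E^2\le C\big(K^2\rho^{-2}+K^{(N+2)/2}E\big)\E\le\E/K .
\]
Plancherel's formula, \eqref{error} and \eqref{coercive} now give
\[
\iint\eta^2si\le-C^{-1}\|\wh{\eta i}\|_{L^2(\Omega^c)}^2+C\E^2/K .
\]

\paragraph{Step 3. Iteration.}
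Comparing with \eqref{low}, we get $\|\wh{\eta i}\|^2_{L^2(\Omega^c)}\le C\E^2/K$. By Step 2 and \eqref{error}, it follows that $\|\eta s\|^2\le C\E^2/K$. Also
\[
\lambda\wh{\eta r}-\mu\wh{\eta i}=\lambda e_2-\frac{\mu z_R}{z_R+\lambda}\wh{\eta i},
\]
and $|z_R|\le CK^2\rho^{-2}$ on $\Omega$, so $\|\eta(\lambda r-\mu i)\|^2\le C\E^2/K$. Now $|V-\p(V)\Phi|\le C(|s|+|\lambda r-\mu i|)$. Fixing $K$ large, we find $A\ge1/\tau$ and $\delta_1>0$ such that \eqref{loc eq} holds whenever $\rho\ge A$, $E\le\delta_1$ and $|m|\le\delta_1$.

Start from $m_0=0$ and $E_0=\|U-U^\star\|_\rho\le\delta_0$, with $\delta_0$ small. As long as $\tau^k\rho\ge A$, Lemma \ref{lem decay} gives $m_{k+1}$ with
\[
|m_{k+1}-m_k|\le C_04^{-k}E_0,\qquad\|U-U^\star-m_{k+1}\Phi\|_{\tau^{k+1}\rho}\le4^{-k-1}E_0 .
\]
We stop at a radius in $[1,A)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem quiet}
For $T$ large and $0\le t\le T$, the following hold.
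\begin{itemize}
\item[(i)] If $I\le T^{-2}$ on $[0,t]\times B(x,T^{2/3})$, then $|S-S_0|+R\le C/T$ on $[0,t]\times B(x,\frac12T^{2/3})$.
\item[(ii)] If $I(t,y)\ge T^{-2}$, then $\int_{B(y,\sqrt T)}I(t,\cdot)\ge T^{-C}$. In particular, every $x$ with $|x-y|\le T^{3/4}$ is reached at time $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to time $T$, the heat kernels have mass at most $Ce^{-T^{1/3}/C}$ outside the ball of radius $\frac14T^{2/3}$. Duhamel's formula first gives $R\le CT^{-2}$ on $[0,t]\times B(x,\frac34T^{2/3})$. It then gives (i), because $|\D_SS|\le C(I+R)$.

If $t\ge1$, (ii) follows from the bound on $\nabla I$. If $t\le1$, then $|y|\le C\ln T$ by \eqref{exp}. So $B(y,\sqrt T)$ contains a fixed ball around the support of $I_0$, on which the integral of $I(t,\cdot)$ is at least $1/C$.
\end{proof}

The next statement is the core of the section. It says that a very small amount of infection is enough to force convergence later on.

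\begin{prop}\label{prop reach}
Let $\e\in(0,1)$. As $T\to+\infty$, we have $U(T,x)\to U^\star$ uniformly over the points $x$ that are reached at some time in $[0,(1-\e)T]$.
\end{prop}

\begin{proof}
Let $V=(s,i,r)=U-U^\star$ and $\omega=\omega_\ell(\cdot-x)$, where $\ell=K\sqrt T$ and $K$ is a large constant. The symbol $o(\cdot)$ refers to $T\to+\infty$ with $K$ fixed, and is uniform in $x$.

\paragraph{Step 1. The arrival time.}
Let $t_1\le(1-\e)T$ be the first time at which $x$ is reached. If $t_1>0$, then $I\le T^{-2}$ on $[0,t_1]\times B(x,T^{2/3})$ by Lemma \ref{lem quiet} (ii). Since $\n(U^\star)=S_0$, Lemma \ref{lem quiet} (i) gives $|\n(V)(t_1)|\le C/T$ on $B(x,\frac12T^{2/3})$. If $t_1=0$, then $\n(V)(t_1)=I_0$. In both cases,
\begin{equation}\label{init}
\|\omega\,\n(V)(t_1)\|=o(\|\omega\|).
\end{equation}
We set $\eta=e^{-(t-t_1)/T}\omega\,\one_{\{t>t_1\}}$, so that $\|\eta\|^2=\frac T2\|\omega\|^2$.

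\paragraph{Step 2. Upper bound on $\iint\eta^2si$.}
Take $z=1/T+\mathrm i\nu$. In \eqref{commut}, $\partial_t\eta=-\eta/T+\delta_{t_1}\otimes\omega$, and the first term is absorbed by this choice of $z$. We have
\[
\frac1{|z_S|}\le T,\qquad\frac{|\xi|}{|z_S|}\le C\sqrt T,\qquad\int\frac{d\nu}{|z_S|^2}\le\pi T,
\]
and the same three quantities with $z_R+\lambda$ in place of $z_S$ are bounded. Therefore
\[
\|e_1\|\le\frac CK\|\eta V\|+C\sqrt T\,\|\omega\,\n(V)(t_1)\|,\qquad\|e_2\|\le\frac C\ell\|\eta V\|+C\|\omega r(t_1)\| .
\]
By \eqref{init} and the boundedness of $V$, $\|e_1\|+\|e_2\|\le CK^{-1}\|\eta V\|+o(\|\eta\|)$. For $K$ large, \eqref{error} and \eqref{coercive} give first $\|\eta V\|\le C\|\eta i\|+o(\|\eta\|)$, and then
\begin{equation}\label{up}
\iint\eta^2si\le-C^{-1}\|\eta V\|^2+o(\|\eta\|^2).
\end{equation}

\paragraph{Step 3. Lower bound and conclusion.}
Let $t_2=t_1+T^{3/4}$. By Lemma \ref{lem log} (ii), $\mathcal H$ grows at most polynomially on $\{t\ge t_2\}$, and
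\[
\mathcal H(t_2,y)\le C\big(T^{3/4}+T^{-3/4}|y-x|^2\big).
\]
For $K$ large, $(-\partial_t-d_I\Delta)\eta^2\ge0$ when $t>t_1$. Hence \eqref{entropy} gives
\[
\alpha\iint_{t>t_2}\eta^2si\ge-\int\omega^2\mathcal H(t_2,\cdot)\ge-CT^{3/4}\|\omega\|^2 .
\]
The interval $(t_1,t_2)$ also contributes $O(T^{3/4}\|\omega\|^2)=o(\|\eta\|^2)$. With \eqref{up}, we get $\|\eta V\|=o(\|\eta\|)$.

Thus $\|V\|_\rho\to0$ on the cylinder of center $(T,x)$ and radius $\rho=\sqrt{\e T}$. By Lemma \ref{lem reg}, $\|V\|_1\to0$, and uniform continuity gives $V(T,x)\to0$.
\end{proof}

The upper bounds come from \eqref{positive} with exponential weights. In the next lemma, $\gamma$ may have any sign.

\begin{lemma}\label{lem upper}
Let $\kappa\ge0$ and $a>0$ be such that $b_j:=a/2-d_j\kappa^2/4>0$ for $j=S,I,R$. For $|e|=1$, the function $y(t)=\int Ie^{\kappa x\cdot e-at}dx$ satisfies, for all $T>0$,
\[
y(T)\le y(0)+\int_0^T\Big(\gamma+d_I\kappa^2-a+\alpha\|e^{td_S\Delta}I_0\|_{L^\infty}\Big)y(t)\,dt .
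\]
\end{lemma}

\begin{proof}
On bounded time intervals, $I$ decays in $x$ faster than any exponential, because $\D_II\le CI$. Let $\varphi=e^{(\kappa x\cdot e-at)/2}$ and $u=S-S_0-e^{td_S\Delta}I_0$. In view of the equation for $I$, it is enough to show that $\int_0^T\!\int\varphi^2uI\le0$.

Extended by zero to $t<0$, the functions $u,I,R$ satisfy
\[
(\D_R+\lambda)R=\mu I,\qquad\D_Su=-\D_II-\D_RR\qquad\text{in }\R^{N+1}.
\]
Replace $I$ by $I^T=I\one_{\{t<T\}}$ and solve these two equations forward in time. The resulting function $u^T$ equals $u$ for $t<T$. The operator $\varphi\D_j\varphi^{-1}$ has symbol
\[
z_j=b_j+d_j|\xi|^2+\mathrm i(\nu+d_j\kappa\,\xi\cdot e).
\]
Since $b_j>0$, its forward fundamental solution is integrable and acts as the multiplier $1/z_j$. Hence $\wh{\varphi u^T}=-H\,\wh{\varphi I^T}$. Moreover,
\[
\re(z_j\overline{z_S})\ge\Big(d_jb_S+d_Sb_j-\frac{(d_j-d_S)^2\kappa^2}4\Big)|\xi|^2=(d_jb_j+d_Sb_S)|\xi|^2\ge0 .
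\]
So $\re H\ge0$ by \eqref{positive}, and Plancherel's formula concludes.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th conv}]
We have already seen that \eqref{outer} holds for large $c$.

\paragraph{Step 1. Proof of \eqref{inner}.}
Let $\gamma>0$, $c<c'<c^\star$, $T$ large and $|x|\le cT$. Let $(t_1,y_1)$ minimize $|y-x|+c't$ on the closed set $\{(t,y):t\ge0,\ I(t,y)\ge T^{-2}\}$. This set contains a fixed point $(0,y_0)$, so $c't_1\le cT+C$. We claim that $|y_1-x|\le T^{3/4}$. Then $x$ is reached at time $t_1$ by Lemma \ref{lem quiet} (ii), and Proposition \ref{prop reach} gives \eqref{inner}.

Suppose that $|y_1-x|>T^{3/4}$. Let $\rho=T^{2/3}$, $t_2=t_1+T^{3/4}/(2c')\le T$, and
\[
X(t)=y_1+\big(2\rho+c'(t-t_1)\big)\frac{x-y_1}{|x-y_1|},\qquad t_1\le t\le t_2 .
\]
If $t'\le t$ and $y\in B(X(t),\rho)$, then $|y-x|+c't'<|y_1-x|+c't_1$, so $I(t',y)<T^{-2}$. By Lemma \ref{lem quiet} (i), $S(t,\cdot)\ge S_0-C/T$ on $B(X(t),\rho/2)$. Let $L=k_{\rho/2}*\ln I$. Lemma \ref{lem log} (i), with $d=0$ and $\vartheta$ small, gives
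\[
\frac d{dt}L(t,X(t))\ge(1-\vartheta)d_I|\nabla L|^2-c'|\nabla L|+\gamma-o(1)\ge\gamma-\frac{c'^2}{4(1-\vartheta)d_I}-o(1)\ge\frac1C .
\]
By Lemmas \ref{lem quiet} (ii) and \ref{lem log} (ii), $L(t,X(t))\ge-C\rho$ at $t=t_1+\rho$. As $\rho=o(t_2-t_1)$, we get $L(t_2,X(t_2))>0$. This contradicts $I<T^{-2}$.

\paragraph{Step 2. The case $\max\{d_S,d_R\}\le4d_I$.}
Let $c>c^\star$, $\kappa=\sqrt{\gamma/d_I}$ and $a=c\kappa>2\gamma$. Then $b_j\ge a/2-\gamma>0$, and the bracket in Lemma \ref{lem upper} is negative for large $t$. So $y$ is bounded, uniformly in $e$. Since $I(t+1)\le Ce^{d_I\Delta}I(t)$, this gives \eqref{exp} for this $c$. Hence \eqref{outer} holds for all speeds above $c^\star$.

\paragraph{Step 3. The case $\gamma<0$.}
Take $\kappa=0$ and let $a\to0$ in Lemma \ref{lem upper}. The bracket tends to $\gamma$ as $t\to+\infty$, so $I\in L^1(\R^+\times\R^N)$. By uniform continuity, $I(t,\cdot)\to0$ uniformly. Both properties pass to $R$, and hence to $g=\D_SS$. For $t>h>0$, Duhamel's formula gives
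\[
|S(t,\cdot)-S_0|\le Ch^{-N/2}\|g\|_{L^1}+h\sup_{t'\ge t-h}\|g(t',\cdot)\|_{L^\infty}.
\]
We let $t\to+\infty$ and then $h\to+\infty$.
\end{proof}

\section{Acceleration by the recovered individuals}\label{sec fast}

\subsection{Definitions}

We assume $\gamma>0$, write $D=d_R$, and set
\[
b=1+\frac\lambda\mu,\qquad\beta=\frac32b,\qquad z=\frac{\beta}{D^{2/3}(\ln D)^2},\qquad\kappa=\sqrt{\frac{\beta z}D}.
\]
Thus $z/\kappa=D^{1/6}/\ln D$. Fix $x_0\in\R^N$ and let $\psi=\omega_{1/\kappa}(\cdot-x_0)$. We define
\[
\wt f(x)=\int_0^\infty e^{-zt}f(t,x)\,dt,\qquad[f]=\int_{\R^N}\wt f\,\psi .
\]
In this section,
\[
s=S-S_0,\qquad n=s+I+R,\qquad p=d_Ss+d_II+DR,
\]
so that $\partial_tn=\Delta p$ and $n(0)=I_0$. We write $s_\pm=\max\{\pm s,0\}$.

Until the last step of the proof, constants are independent of $D$ and $x_0$, and $o(1)$ refers to $D\to+\infty$, uniformly in the space variables. Up to that step, Theorem \ref{th bound} serves only to make the integrals finite and to justify integrations by parts.

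The inequality $D|\Delta\psi|\le N\beta z\psi$ and the equation for $R$ give the first relation below. The other two follow in the same way from $\frac12\D_R(R^2)\le\mu IR-\lambda R^2$ and from Kato's inequality $\D_S|s|\le\lambda R+\alpha S_0I$:
\begin{equation}\label{moments}
\mu[I]=(\lambda+o(1))[R],\qquad\mu[IR]\ge(\lambda-o(1))[R^2],\qquad[|s|]\le\frac Cz[R].
\end{equation}

\subsection{Preliminary results}

Our aim is to show that the weighted excess of susceptibles $[s]$ is at most a small fraction of $[R]$. Any excess mass must then diffuse at a rate of order $D$.

\begin{lemma}\label{lem quad}
For $D$ large, $[s_+R]\le C[R]$.
\end{lemma}

\begin{proof}
We use a weighted form of the classical $L^2$ estimate for systems with conservation of mass \cite{Pierre}. Let $W=\int_0^tp$, so that $\Delta W=n-I_0$. Then
\begin{equation}\label{dual}
[(n-I_0)p]=[\partial_tW\,\Delta W]\le-\frac z2[|\nabla W|^2]+\kappa[|p||\nabla W|]\le\frac{\kappa^2}{2z}[p^2]=\frac\beta{2D}[p^2].
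\end{equation}
Since $s_-\le S_0$ and $I_0$ is bounded, expanding the product gives
\[
(n-I_0)p\ge d_Ss^2+d_II^2+D(s_+R+IR+R^2)-C(s_++I+DR).
\]
Also $p^2\le\frac54D^2R^2+C(s^2+I^2)$. We insert both bounds in \eqref{dual}. The terms in $s^2$ and $I^2$ are absorbed for $D$ large, and $[s_++I+DR]\le CD[R]$ by \eqref{moments}. Using \eqref{moments} again, we obtain
\[
[s_+R]+(b-o(1))[R^2]\le\tfrac58\beta[R^2]+C[R].
\]
As $\frac58\beta=\frac{15}{16}b$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem store}
We have $[s]\le o(1)[R]$.
\end{lemma}

\begin{proof}
Set
\[
\ell=\sqrt{Nd_S/z},\qquad\ell'=\sqrt{2ND/\lambda},\qquad\rho=\sqrt D\,(\ln D)^{5/4},\qquad h=\rho^{2/3}.
\]
For $D$ large, $1\le\ell\le\ell'\le\rho$. Moreover $\kappa\ell'\to0$ and $zh^2\to0$.

Let $k=k_\ell$. Since $k$ is even, $|k*\psi-\psi|\le C\kappa^2\ell^2\psi\le C\psi/D$. By \eqref{moments}, $[s]=[k*s]+o(1)[R]$. So it is enough to bound $[k*s]$. Fix $x$, and consider the functions of time
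\[
\sigma=k*s(\cdot,x),\qquad L=k*\ln I(\cdot,x),\qquad m(t)=\int_{B_\rho(x)}I(t,\cdot).
\]
Since $\rho^2/h=h^2$, Lemma \ref{lem log} gives, for $D$ large,
\begin{equation}\label{L}
L'\ge\alpha\sigma+\gamma/2,\qquad L(t+h)\ge\ln m(t)-C_1h^2 .
\end{equation}

\paragraph{Step 1. After the arrival of the infection.}
Let $L_0=\ln(z^2)-C_1h^2$, so that $z|L_0|\to0$. We put $\chi(t)=0$ for $t<h$ and, for $t\ge h$,
\[
L^*(t)=\min\Big\{L_0,\max_{[h,t]}L\Big\},\qquad\chi=e^{L^*-L_0},\qquad G=\chi\,(1+L-L^*).
\]
The function $\chi$ is non-decreasing with values in $[0,1]$. By \eqref{L},
\begin{equation}\label{chi}
\chi(t+h)\ge\min\{1,m(t)/z^2\}.
\end{equation}
Since $(L-L^*)(L^*)'=0$ almost everywhere, we have $G'=\chi L'$. Moreover $G(h)\ge0$, and $G\le(1+|L_0|)\chi+k*I$ because $L\le k*I$. We multiply the first inequality in \eqref{L} by $\chi e^{-zt}$ and integrate by parts. For $D$ large, this gives
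\begin{equation}\label{after}
\alpha\,\wt{\chi\sigma}\le-\frac\gamma4\,\wt\chi+z\,k*\wt I(x).
\end{equation}

Let $t_1=\inf\{t\ge0:m(t)\ge z^2\}\in[0,+\infty]$. By \eqref{chi}, $\chi=1$ on $[t_1+h,+\infty)$. Hence
\begin{equation}\label{rest}
e^{-zt_1}\le2z\wt\chi,\qquad(1-\chi)\sigma\le\one_{\{t<t_1+h\}}\,k*s_+ .
\end{equation}

\paragraph{Step 2. During the arrival.}
This step is void if $t_1=+\infty$. Let $Y=\ell^{-N}\omega_\ell*\wt{s_+R}$. We have $\D_S(s_+^2)\le2\lambda s_+R$, $s(0)=0$ and $Nd_S\ell^{-2}=z$. So \eqref{ode} gives, for all $t$,
\[
(k*s_+)^2\le C\ell^{-N}\omega_\ell*s_+^2\le Ce^{zt}\,Y .
\]
By \eqref{rest},
\begin{equation}\label{during}
\int_{t_1}^{t_1+h}e^{-zt}\,k*s_+\,dt\le Ch\sqrt{z\wt\chi\,Y(x)}\le o(1)\big(\wt\chi+Y(x)\big).
\end{equation}

\paragraph{Step 3. Before the arrival.}
Let $\omega=\omega_{\ell'}$, so that $k\le C\omega$. By \eqref{ode},
\[
\partial_t(\omega*s_+)\le\frac z2\,\omega*s_++\lambda\,\omega*R,\qquad\partial_t(\omega*R)\le-\frac\lambda2\,\omega*R+\mu\,\omega*I .
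\]
With $\omega^\circ=\omega\one_{\R^N\setminus B_\rho}$, we have $\omega*I\le m+\omega^\circ*I$ at the point $x$. For $t<t_1$, \eqref{chi} gives $m(t)\le z^2\chi(t+h)$. Therefore
\begin{equation}\label{before}
\int_0^{t_1}e^{-zt}\,k*s_+\,dt\le\frac Cz\int_0^{t_1}e^{-zt}\,\omega*I\,dt\le Cz\wt\chi+\frac Cz\,\omega^\circ*\wt I(x).
\end{equation}

\paragraph{Step 4. Conclusion.}
We combine \eqref{after}--\eqref{before}. The total coefficient of $\wt\chi$ is negative for $D$ large, so at every point $x$,
\[
k*\wt s\le Cz\,k*\wt I+o(1)Y+\frac Cz\,\omega^\circ*\wt I .
\]
We integrate against $\psi$, using $\psi(x+y)\le e^{\kappa|y|}\psi(x)$ and
\[
\int\omega^\circ e^{\kappa|y|}dy\le CD^{N/2}e^{-(\ln D)^{5/4}/C}=o(z).
\]
This gives $[k*s]\le o(1)([I]+[s_+R])$. We conclude with \eqref{moments} and Lemma \ref{lem quad}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th fast}]
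We bound the Laplace transform of $I$ from below near $x_0$, and deduce a bound on the arrival time.

\paragraph{Step 1. The Laplace transform.}
The conservation law gives
\[
\int I_0\psi=z[n]-[p\,\Delta\psi/\psi].
\]
By \eqref{moments} and Lemma \ref{lem store}, $[n]\le(b+o(1))[R]$. The contribution of $s$ and $I$ to the last term is at most $C\kappa^2([|s|]+[I])\le C[R]/D=o(z)[R]$ in absolute value. Since $\Delta\omega_1/\omega_1\to1$ at infinity, we have $\Delta\psi/\psi\ge\kappa^2(\frac56-C\psi)$. Finally $\frac56D\kappa^2=\frac54bz$. Therefore
\[
\int I_0\psi\le z\Big(C[R\psi]-\Big(\frac b4-o(1)\Big)[R]\Big).
\]
The equation for $R$, tested with $\psi^2$, gives $[R\psi]\le C[I\psi]$. So for $D$ large, the right-hand side is at most $z[I(C\psi-C^{-1})]$. The factor $C\psi-C^{-1}$ is negative outside a ball $B=B(x_0,C'/\kappa)$.

We now fix $D$ large, with $z\le\gamma/4$, and allow constants to depend on $D$. With $J(t)=\int_BI(t,\cdot)$, we have proved that, for every $x_0\in\R^N$,
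\begin{equation}\label{laplace}
\int_0^\infty e^{-zt}J(t)\,dt\ge C^{-1}e^{-\kappa|x_0|}.
\end{equation}

\paragraph{Step 2. The arrival time.}
Let $0<c<z/\kappa$, $T$ large and $|x_0|\le cT$. Put $t_0=(c\kappa/z)T$, so that $\kappa|x_0|\le zt_0$. By Proposition \ref{prop reach}, it is enough to show that $x_0$ is reached before time $t_0+C$.

Since $J$ is bounded, \eqref{laplace} provides $t'\le t_0+C$ such that
\[
J(t')\ge(CT)^{-1}e^{-z(t_0-t')}.
\]
If $t'\ge t_0-1$, then $x_0$ is reached at time $t'$. If $I\ge T^{-2}$ somewhere in $[0,t_0]\times B(x_0,T^{2/3})$, we conclude by Lemma \ref{lem quiet} (ii).

In the remaining case, let $L=k_\ell*\ln I(\cdot,x_0)$, with $\ell$ as in Lemma \ref{lem store}. By Lemma \ref{lem quiet} (i) and \eqref{L}, $L'\ge\gamma/4\ge z$ on $(0,t_0]$. By Lemma \ref{lem log} (ii), $L(t'+1)\ge\ln J(t')-C$. Hence $L(t_0)\ge-\ln T-C$, and Jensen's inequality shows that $x_0$ is reached at time $t_0$.
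\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987).

\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame and L. Ryzhik. The non-local Fisher-KPP equation: travelling waves and steady states. \emph{Nonlinearity} 22 (2009).

\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre and L. Rossi. Propagation of epidemics along lines with fast diffusion. \emph{Bull. Math. Biol.} 83 (2021).

\bibitem{CS} K. Castellano and R. B. Salako. Multiplicity of endemic equilibria for a diffusive SIS epidemic model with mass-action. arXiv:2307.15155.

\bibitem{CE} M. Chipot and L. C. Evans. Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 102 (1986).

\bibitem{CX} P. Collet and J. Xin. Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\R^n$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996).

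\bibitem{DGIS} R. Della Marca, G. Grif\`o, A. Iuorio and M. Sensi. Traveling fronts in a spatial epidemic model with slow loss of immunity. arXiv:2608.04594.

\bibitem{DL} R. Ducasse and M. Laborde. Long-time behavior of the heterogeneous SIRS epidemiological model. arXiv:2402.00405.

\bibitem{Ducrot} A. Ducrot. Spatial propagation for a two component reaction-diffusion system arising in population dynamics. \emph{J. Differential Equations} 260 (2016).

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano. Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type. \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{Evans} L. C. Evans. Quasiconvexity and partial regularity in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 95 (1986).

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang. Uniform-in-time bounds for quadratic reaction-diffusion systems with mass dissipation in higher dimensions. arXiv:1906.06902.

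\bibitem{HLV} M. A. Herrero, A. A. Lacey and J. J. L. Vel\'azquez. Global existence for reaction-diffusion systems modelling ignition. \emph{Arch. Rational Mech. Anal.} 142 (1998).

\bibitem{Kanel} Ya. I. Kanel. Solvability in the large of a system of reaction-diffusion equations with the balance condition. \emph{Differential Equations} 26 (1990).

\bibitem{KS} E. Khain and R. Sukumar. Spatial spread of infection: transitions between pulled and pushed fronts. arXiv:2607.23728.

\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik. A uniform bound for solutions to a thermo-diffusive system. arXiv:2304.08922.

\bibitem{LSZZ} F. Li, P. Song, K. Zhang and M. Zhou. Time-periodic solutions of an SIS epidemic model. arXiv:2610.29062.

\bibitem{Lieb} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{NS} J. A. Nohel and D. F. Shea. Frequency domain methods for Volterra equations. \emph{Adv. Math.} 22 (1976).

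\bibitem{Pierre} M. Pierre. Global existence in reaction-diffusion systems with control of mass: a survey. \emph{Milan J. Math.} 78 (2010).

\bibitem{Wang} W. Wang. Uniform bounds for a thermo-diffusive system beyond exponential growth. arXiv:2609.06741.

\end{thebibliography}

\end{document}
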